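\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the parametric normal form theorem for the generalized cusp case of Bogdanov--Takens singularity}\\[0.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gazor and Sadri gave a simplest parametric normal form for the generalized cusp case of Bogdanov--Takens singularity and used it to design bifurcation controllers. We give a short, self-contained proof of its existence and uniqueness. Both follow from one decomposition of a polynomial ideal and one Lie bracket with the weighted Euler field. The proof also shows that the original statement needs a correction when $2(r+2)$ divides $2s-r$, where $r$ and $s$ index the leading Hamiltonian and Eulerian terms. For these pairs the truncated normal form still exists and its leading coefficients are still unique. However, the full normal form needs one more term, and the unfolding coefficients need not be unique. For all other pairs the theorem holds as stated, with uniqueness to all orders.
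\end{abstract}

\noindent{\it Mathematics Subject Classification}: Primary: 34C20, 37G05; Secondary: 34H20.

\section{Introduction}

A {\it parametric normal form} represents a family of differential systems by as few terms as parameter-dependent changes of state and time allow. Its coefficients are functions of the original parameters, so they tell us which inputs produce a given bifurcation. To use it in this way, one has to know which terms survive and whether the system determines their coefficients.

We study these two questions for a formal system
\begin{equation}\label{sys}
\dot x=F(x,y,\mu),\qquad \dot y=-x+G(x,y,\mu),\qquad (x,y)\in\R^2,\ \mu\in\R^p,
\end{equation}
where $F(x,y,0)$ and $G(x,y,0)$ start in degree at least two. The generalized cusp case is defined through the classical normal form \cite{BS}. It means that, after a change of $(x,y)$ tangent to the identity, the system at $\mu=0$ reads
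\begin{equation}\label{cls}
\dot x=\sum_{k\ge r}a_ky^{k+1}+\sum_{k\ge s}b_kxy^k,\qquad
\dot y=-x+\sum_{k\ge s}b_ky^{k+1},\qquad a_r\neq0,\quad 1\le r<2s.
\end{equation}
As in \cite{GS}, the index $s$ is updated after a first orbital reduction, so that $b_s\ne0$ and $s\not\equiv-1\pmod{r+2}$; see Remark \ref{update}.

The main theorem of Gazor and Sadri \cite[Theorem 3.3]{GS} states that \eqref{sys} can be transformed into
\begin{equation}\label{intro}
\begin{aligned}
\dot x&=a_ry^{r+1}+b_sxy^s+\sum_{i=1}^r\nu_i(\mu)y^{i-1}+\sum_k\big(b_k+\omega_k(\mu)\big)xy^k,\\
\dot y&=-x+b_sy^{s+1}+\sum_k\big(b_k+\omega_k(\mu)\big)y^{k+1}.
\end{aligned}
\end{equation}
Here $b_k=0$ for $k<s$, and the sums run over all $k\ge0$ except $k\equiv-1\pmod{r+2}$ and $k=s+j(r+2)$, $j\ge0$. Deleting the terms with $k>s$ and truncating in $\mu$ gives the {\it $(s+1)$-degree truncated normal form}. The theorem further states that \eqref{sys} uniquely determines the numbers $a_r,b_s$ and the polynomials $\nu_i,\omega_k$ in this truncation.

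We call the pair $(r,s)$ {\it resonant} when
\begin{equation}\label{res}
2s-r=2\ell(r+2)\quad\hbox{for an integer }\ell\ge1.
\end{equation}
The smallest example is $(2,5)$. For every nonresonant pair we prove the whole theorem, and we obtain uniqueness of all of \eqref{intro}. For resonant pairs we prove the existence of the truncated normal form and the uniqueness of $a_r,b_s$. The other two assertions are false for every resonant pair: the index $k=s+\ell(r+2)$ must be kept in \eqref{intro}, and the $\omega_k$ with $k<s$ need not be unique. The exception $\ell=1$ is noticed in \cite[Lemma 2.7]{GS}, but it is not carried into the theorem.

Without parameters, the formal orbital classification is due to Loray \cite{Loray} and to Str\'o\.zyna and \.Zo\l\k{a}dek \cite{SZ02}. Paul \cite{Paul} extended it to perturbations of quasi-homogeneous Hamiltonian fields that keep the separatrices fixed. These works are the closest to ours. In particular, the use of first integrals times the Euler field for the final reduction, and the survival of an extra term under a divisibility condition, are known from that setting; see the introduction of \cite{Paul}. Our grading of the state variables is that of Baider and Sanders \cite{BS}, and weights on parameters appear in \cite{GM,GS,GY}. Passing from vector to scalar homological equations is the method of \cite{SZ15}. The reduction of uniqueness to a linear problem goes back to Baider \cite{Baider}; see \cite{AGG} for the orbital case. Lemma \ref{alg}(b) is a form of the classical reduction of hyperelliptic differentials. We prove everything that we use from these sources.

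The proof in \cite{GS} computes the generators as sums of Pochhammer symbols, treats parametric shifts separately, and concludes by the general theory of \cite{GY}. The parameter-free argument in \cite{Paul} uses logarithmic vector fields, a Gauss--Manin connection, and the normalization of a vector field on a ramified cover. We need none of these, for the following reasons.
\begin{enumerate}
\item A vector field $w$ is studied only through the function $w(H)$, where $H$ is the leading Hamiltonian. In the variables $H$ and $y$, the homological operator is the two-term formula \eqref{two}.
\item The parameters get a weight so large that all parametric terms come after the $b_s$-term. They then require no separate treatment.
\item A single identity, \eqref{key}, gives existence when it is solved and uniqueness when its terms are compared. The only factor in it that can vanish is $2s-r-2j(r+2)$.
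\end{enumerate}

Section \ref{sec2} contains two elementary lemmas and the first orbital reduction. The main theorem is proved in Section \ref{sec3}. Section \ref{sec4}, which is not needed for that proof, gives the counterexamples for resonant pairs.

\section{Orbital normal forms}\label{sec2}

We regard a vector field $P\partial_x+Q\partial_y$, with $P,Q\in\R[[x,y,\mu]]$, as a derivation. Put $n:=r+2$ and assign the grades
\[
\delta(x)=n,\qquad \delta(y)=2,\qquad \delta(\partial_x)=-n,\qquad \delta(\partial_y)=-2,\qquad \delta(\mu_i)=M.
\]
The positive integer $M$ is fixed in Section \ref{sec3}. For a series or a vector field $w$, we write $w_m$ for its part of grade $m$. The {\it order} $\ord w$ is the least $m$ with $w_m\neq0$, and this $w_m$ is the {\it leading part}; we set $\ord0=\infty$. Define
\[
\A:=a_ry^{r+1}\partial_x-x\partial_y,\quad
B_k:=y^k(x\partial_x+y\partial_y),\quad
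E:=nx\partial_x+2y\partial_y,\quad
H:=\frac{x^2}2+\frac{a_ry^n}n.
\]
Their grades are $r$, $2k$, $0$ and $2n$, and
\[
\A(H)=0,\qquad E(H)=2nH,\qquad [E,\A]=r\A,\qquad [E,B_k]=2kB_k.
\]
Since $r<2s$, the leading part of \eqref{cls} is $\A$.

Let $J$ be the ideal $(x,y^{r+1})$ of $\R[x,y,\mu]$. We write $f\sim g$ when $f$ is congruent modulo $\A(J)$ to a nonzero real multiple of $g$. The maps in the next lemma are homogeneous, so homogeneous data always have homogeneous preimages.

\begin{lem}\label{alg}
\begin{itemize}
\item[(a)] The map $w\mapsto w(H)$ sends the polynomial vector fields onto $J$. Its kernel consists of the polynomial multiples of $\A$.
\item[(b)] The fields $y^i\partial_x$ $(0\le i<r)$ and $B_k$ $(k\ge0,\ k\not\equiv-1\bmod n)$ are sent to a basis of $J/\A(J)$ over $\R[\mu]$. For all $j,k\ge0$,
\begin{equation}\label{sim}
H^{j+1}y^k\sim H^jB_k(H)\sim B_{k+jn}(H).
\end{equation}
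\item[(c)] A polynomial field $S$ with $\A(S(H))=0$ has the form $h\A+\psi E$, where $h\in\R[x,y,\mu]$ and $\psi\in\R[H,\mu]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $(P\partial_x+Q\partial_y)(H)=xP+a_ry^{r+1}Q$, and $x$ and $y^{r+1}$ are coprime.

(b) Since $x^2=2H-2a_ry^n/n$, the products $H^jy^k$ and $xH^jy^k$ form a basis of $\R[x,y,\mu]$ over $\R[\mu]$. Omitting $1,y,\dots,y^r$ gives a basis of $J$. The derivation $\A$ takes values in $J$ and exchanges the polynomials even in $x$ with those odd in $x$:
\begin{equation}\label{two}
\A(H^jy^k)=-kxH^jy^{k-1},\qquad
\A(xH^jy^k)=H^j\Big(a_r\frac{n+2k}{n}\,y^{k+r+1}-2kHy^{k-1}\Big).
\end{equation}
By the first formula, the odd part of $J/\A(J)$ has the basis $xy^i=(y^i\partial_x)(H)$, $0\le i<r$. By the second, $\A(xy^k)$ is a polynomial in $y$ over $\R[H,\mu]$ of degree $k+r+1$, with a nonzero constant as top coefficient. Hence $\A$ is injective on odd polynomials, and the $H^jy^k$ with $k\le r$ span a complement to their image in $\R[H,y,\mu]$. So the even part of $J/\A(J)$ has the basis $H^{j+1}y^k$, $j\ge0$, $0\le k\le r$.

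It remains to prove \eqref{sim}, which turns this basis into the asserted one. We have
\[
\A(xH^jy^{k+1})=a_rH^jy^{k+n}-(k+1)H^jx^2y^k.
\]
Both $H^{j+1}y^k$ and $H^jB_k(H)$ are combinations of $a_rH^jy^{k+n}$ and $H^jx^2y^k$ with positive coefficients. Therefore both are $\sim H^jy^{k+n}$. By iteration, all three members of \eqref{sim} are $\sim y^{k+(j+1)n}$.

(c) By \eqref{two} and the injectivity just noted, $\ker\A=\R[H,\mu]$. An element of $J\cap\R[H,\mu]$ is divisible by $H$. Thus $S(H)=2nH\psi=(\psi E)(H)$ for some $\psi\in\R[H,\mu]$, and (a) applies to $S-\psi E$.
\end{proof}

A {\it transformation} consists of an invertible substitution $\sigma f:=f(X,Y,\mu)$ and a time rescaling $u$, where $X,Y,u\in\R[[x,y,\mu]]$, $X(0)=Y(0)=0$ and $u(0)\ne0$. It sends $v$ to $v':=u\,\sigma v\sigma^{-1}$, that is,
\begin{equation}\label{act}
v'(\sigma f)=u\,\sigma(v(f))\quad\hbox{for all }f.
\end{equation}
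It is {\it near-identity} if $u(0)=1$ and the linear part of $(X,Y)$ at $\mu=0$ is $(x,y+cx)$ for some $c\in\R$. Fields related by such a transformation are called {\it equivalent}; the remaining scalings are discussed in Remark \ref{scal}. A transformation is {\it unipotent} if
\[
\ord(X-x)>n,\qquad \ord(Y-y)>2,\qquad \ord(u-1)>0.
\]
The unipotent transformations form a subgroup of the near-identity ones.

A {\it generator} is a pair $Z=(T,S)$ of a series and a vector field, both of positive order. It acts on vector fields by $Zv:=Tv+[S,v]$, and this operator raises the order.

\begin{lem}\label{exp}
The unipotent transformations act exactly as the operators $e^Z$, where $Z$ is a generator. For every $v$, the fields $e^Zv-v$ and $Zv$ have the same order and the same leading part.
\end{lem}

\begin{proof}
The second claim follows from $e^Z-1=(1+Z/2!+Z^2/3!+\cdots)Z$.

If $\ord S>0$, then $\sigma=e^S$ is a substitution and $\sigma-1$ raises the order. Conversely, suppose that $\sigma-1$ raises the order, and let $S:=\log\sigma$. The identity $e^{tS}(fg)=(e^{tS}f)(e^{tS}g)$ holds for $t\in\mathbb N$. In each grade it is polynomial in $t$, so it holds for all $t$. Its derivative at $t=0$ shows that $S$ is a derivation, hence a vector field of positive order. Finally,
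\[
e^{tZ}v=\exp\Big(\int_0^te^{\tau S}T\,d\tau\Big)\,e^{tS}ve^{-tS},
\]
because both sides, as operators on $v$, solve $\dot U=UZ$, $U(0)=1$. The map $T\mapsto\int_0^1e^{\tau S}T\,d\tau=T+S(T)/2+\cdots$ is a bijection of the series of positive order. So at $t=1$ we get exactly the factors $u$ with $u(0)=1$.
\end{proof}

\begin{thm}\label{orb}
System \eqref{cls} is equivalent to a field $\A+\sum b_kB_k$, with new coefficients $b_k$, where the sum runs over $2k>r$, $k\not\equiv-1\pmod n$.
\end{thm}

\begin{proof}
Let $v$ be a parameter-free field with leading part $\A$, and let $m>r$. The fields $y^i\partial_x$ with $i<r$ have grade less than $r$. So Lemma \ref{alg} gives
\[
v_m(H)=w(H)+\A(S(H)),
\]
where $S$ has grade $m-r$, and $w$ is zero or a multiple of a permitted $B_k$ of grade $m$. Since $[S,\A](H)=-\A(S(H))$, the field $w-v_m-[S,\A]$ annihilates $H$. It therefore equals $T\A$, with $T$ of grade $m-r$. By Lemma \ref{exp}, $e^{(T,S)}$ replaces $v_m$ by $w$ and leaves the lower grades unchanged. We do this for $m=r+1,r+2,\dots$. The orders of the generators tend to infinity, so the compositions converge formally.
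\end{proof}

\begin{rem}\label{update}
From now on $s$ is the least $k$ with $b_k\ne0$ in Theorem \ref{orb}, as in \cite[Remark 2.6]{GS}. Thus $r<2s$ and $s\not\equiv-1\pmod n$. The statement in \cite{GS} presupposes that such a $k$ exists, and so do we. Otherwise \eqref{cls} is equivalent to the Hamiltonian field $\A$.
\end{rem}

\section{Parametric normal forms}\label{sec3}

Apply the parameter-free transformations above to the whole family \eqref{sys}, and choose $M:=2s+n+1$. Every term containing a parameter has grade at least $M-n>2s$. Hence the family becomes
\begin{equation}\label{start}
v=\A+b_sB_s+(\hbox{terms of grade}>2s).
\end{equation}

Let $\cI$ be the space of polynomials in $H$ and $\mu$ without constant term. Define $L:\cI\to\cI$ by
\[
L\varphi:=b_s\big((2s-r)\varphi-2nH\varphi_H\big),\qquad\hbox{so that}\qquad
L(\mu^\alpha H^j)=b_s(2s-r-2nj)\,\mu^\alpha H^j.
\]
Here $\varphi_H=\partial\varphi/\partial H$ and $\alpha$ is a multi-index. The kernel of $L$ is zero for a nonresonant pair, and it is $\R[\mu]H^\ell$ under \eqref{res}. Put
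\[
\cK:=\{k\ge0:\ k\not\equiv-1\bmod n\}\setminus\{s+jn:\ j\ge0,\ 2nj\ne2s-r\}.
\]
This is the index set of \eqref{intro}, with $s+\ell n$ added in the resonant case. Let $\cN$ be the real span of $B_s$ and of all fields $\mu^\alpha y^i\partial_x$ $(0\le i<r)$ and $\mu^\alpha B_k$ $(k\in\cK)$.

By Lemma \ref{alg}(b), the map $w\mapsto w(H)$ is injective on $\cN$, and
\begin{equation}\label{sum}
J=\cN(H)\oplus L(\cI)B_s(H)\oplus\A(J).
\end{equation}
Indeed, the real basis vectors of $J/\A(J)$ that $\cN$ does not supply are the $\mu^\alpha B_{s+jn}(H)$ with $(\alpha,j)\ne(0,0)$ and $2nj\ne2s-r$. By \eqref{sim} they may be replaced by the corresponding $\mu^\alpha H^jB_s(H)$, and these span the middle summand.

\begin{lem}\label{bracket}
Let $v$ satisfy \eqref{start}. Let $\varphi\in\cI$ and a vector field $S$ satisfy $\ord\varphi\ge m-2s$ and $\ord S\ge m-r$. Then
\[
W=W(\varphi,S):=[\varphi E+S,v]-r\varphi v
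\]
has order at least $m$, and
\begin{equation}\label{key}
W_m(H)=(L\varphi_{m-2s})\,B_s(H)-\A\big(S_{m-r}(H)\big).
\end{equation}
\end{lem}

\begin{proof}
The Leibniz rule gives
\[
W=\varphi\,\big([E,v]-rv\big)-\varphi_H\,v(H)\,E+[S,v].
\]
Up to terms of higher grade, $[E,v]-rv$ is $(2s-r)b_sB_s$ and $v(H)$ is $b_sB_s(H)$. So each of the three terms has order at least $m$. Apply their parts of grade $m$ to $H$, and use $E(H)=2nH$ and $\A(H)=0$.
\end{proof}

\begin{lem}\label{rigid}
Let $v$ satisfy \eqref{start}, and let $Z$ be a generator. If $Zv\ne0$ and its leading part lies in $\cN$, then $(r,s)$ is resonant and $\ord Zv>2s+2n\ell$.
\end{lem}

\begin{proof}
Let $q:=\ord Zv$. We can write
\begin{equation}\label{rep}
Zv=W(\varphi,S)+Tv
\end{equation}
with $\varphi=0$ and $(T,S)=Z$. Suppose that the leading part of $S$ has the form $h\A+\psi E$ of Lemma \ref{alg}(c), with $h,\psi$ homogeneous. Then $\psi\in\cI$, since $\ord S>0$. Replace $(\varphi,S)$ by $(\varphi+\psi,\,S-hv-\psi E)$. This raises $\ord S$ and changes $W$ by $(v(h)-r\psi)v$, which we absorb into $Tv$. After finitely many such steps, either $\ord S>q-r$ or the leading part of $S$ is not of that form.

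Now let $m:=\min\{q,\ \ord\varphi+2s,\ \ord S+r\}$. By \eqref{rep} and Lemma \ref{bracket}, $Tv$ has order at least $m$. Its part of grade $m$ is therefore a multiple of $\A$ and annihilates $H$. Hence
\[
(Zv)_m(H)=(L\varphi_{m-2s})\,B_s(H)-\A\big(S_{m-r}(H)\big).
\]
Since $(Zv)_m\in\cN$, all three terms vanish by \eqref{sum}. From the first, $(Zv)_m=0$, so $m<q$. From the last, Lemma \ref{alg}(c) and our choice of $S$ give $S_{m-r}=0$, so $m<\ord S+r$. Thus $m=\ord\varphi+2s$, and $\varphi_{m-2s}$ is a nonzero element of $\ker L$. So the pair is resonant, $H^\ell$ divides $\varphi_{m-2s}$, and $q>m\ge2s+2n\ell$.
\end{proof}

\begin{thm}\label{main}
Let \eqref{sys} be of generalized cusp type, with $s$ as in Remark \ref{update}.
\begin{itemize}
\item[(i)] The system is equivalent to
\begin{equation}\label{NF}
\A+b_sB_s+\sum_{i=1}^r\nu_i(\mu)\,y^{i-1}\partial_x+\sum_{k\in\cK}\big(b_k+\omega_k(\mu)\big)B_k,
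\end{equation}
where $\nu_i,\omega_k\in\R[[\mu]]$ vanish at $\mu=0$, and $b_k=0$ for $k<s$.
\item[(ii)] The system determines $r,s,a_r$ and $b_s$. If $(r,s)$ is nonresonant, it determines all of \eqref{NF}. If $(r,s)$ is resonant, it determines $b_k$ for $k\le s+\ell n$.
\end{itemize}
In particular, for every pair $(r,s)$ and any prescribed degree in $\mu$, the $(s+1)$-degree truncated normal form is
\begin{equation}\label{trunc}
\dot x=a_ry^{r+1}+b_sxy^s+\sum_{i=1}^r\nu_iy^{i-1}+\sum_k\omega_kxy^k,\qquad
\dot y=-x+b_sy^{s+1}+\sum_k\omega_ky^{k+1},
\end{equation}
where $0\le k<s$ and $k\not\equiv-1\pmod{r+2}$. The $\nu_i,\omega_k$ in \eqref{trunc} are polynomials in $\mu$, and they are unique for nonresonant pairs.
\end{thm}

\begin{proof}
(i) Let $v$ satisfy \eqref{start}, and let $m>2s$. By \eqref{sum} and Lemma \ref{alg}(a),
\[
v_m(H)=w(H)-(L\varphi)B_s(H)+\A(S(H)),
\]
where $w\in\cN$, $\varphi\in\cI$ and $S$ have grades $m$, $m-2s$ and $m-r$. By \eqref{key}, the field $w-v_m-W(\varphi,S)_m$ annihilates $H$. So it equals $T\A$, with $T$ of grade $m-r$. For the generator $Z:=(T-r\varphi,\ \varphi E+S)$ we get
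\[
Zv=W(\varphi,S)+Tv=w-v_m+(\hbox{terms of grade}>m).
\]
By Lemma \ref{exp}, $e^Z$ replaces $v_m$ by $w$ and leaves the lower grades unchanged. We do this for $m=2s+1,2s+2,\dots$. The generators have order at least $m-2s$, so the compositions converge. In the limit all parts of grade greater than $2s$ lie in $\cN$, which is \eqref{NF}.

(ii) Let $v$ and $v'$ be equivalent fields of the form \eqref{NF}, with indices $(r,s)$ and $(r',s')$. By symmetry we may assume that $(r,s)\le(r',s')$ lexicographically. We use the grading attached to $(r,s)$. Then $\ord v'=r$ and $\ord(v'(y)+x)>n$.

We first show that the near-identity transformation from $v$ to $v'$ is unipotent. The conditions $\ord(Y-y)>2$ and $\ord(u-1)>0$ are automatic. Equation \eqref{act} with $f=y$ reads
\[
v'(Y)=u\Big(-X+b_sY^{s+1}+\sum_{k\in\cK}\big(b_k+\omega_k(\mu)\big)Y^{k+1}\Big).
\]
Modulo terms of grade greater than $n$, the left side is $-x$. The right side is $-uX$, because $2s+2>n$ and $M>n$. Hence $\ord(X-x)>n$.

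By Lemma \ref{exp}, $v'=e^Zv$ for some generator $Z$. So $v'$ has leading part $\A$, which gives $r'=r$, the same $a_r$, and $s'\ge s$. Suppose that $v'\ne v$. The leading part of $v'-v$ lies in $\cN$: this is clear if $s'=s$, and it equals $-b_sB_s$ if $s'>s$. By Lemma \ref{exp} it is also the leading part of $Zv$. Lemma \ref{rigid} now shows that $(r,s)$ is resonant and that $v$ and $v'$ agree through grade $2(s+\ell n)$. This proves all claims in (ii).

Finally, \eqref{trunc} results from \eqref{NF} by deleting the $B_k$ with $k>s$ and truncating in $\mu$.
\end{proof}

\begin{rem}\label{scal}
\begin{itemize}
\item[a.] The equations solved in (i) involve only the parts $\A$ and $b_sB_s$ of $v$ as coefficients. These have grade at most $2s$, which corresponds to the $(2s+1)$-th level in \cite{GS}. For a nonresonant pair, (ii) shows that no term of \eqref{NF} can be removed at a later level, so \eqref{NF} is a simplest normal form.
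\item[b.] By \eqref{act}, an arbitrary transformation between two systems \eqref{sys} has linear part $(\kappa x,\lambda y+cx)$ at $\mu=0$, and $u(0)=\lambda/\kappa$. So it is a near-identity transformation composed with the scaling $(X,Y,u)=(\kappa x,\lambda y,\lambda/\kappa)$. A scaling preserves the shape of \eqref{NF} and multiplies each coefficient by a nonzero constant. Thus (ii) holds for arbitrary transformations, up to these scalings.
\item[c.] For a smooth system, Taylor polynomials of $X,Y,u$ of high enough degree give an actual local transformation. It produces \eqref{NF} up to a remainder of any prescribed order in $(x,y,\mu)$.
\end{itemize}
\end{rem}

\section{Normal form analysis when $2s-r=2\ell(r+2)$}\label{sec4}

We show that both exceptions in Theorem \ref{main} are necessary for every resonant pair. Under \eqref{res} we have $s=\ell n+r/2$. Hence $s\not\equiv-1\pmod n$, and the index $k=\ell n$ occurs in \eqref{trunc}.

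\begin{thm}
Assume \eqref{res}.
\begin{itemize}
\item[(a)] No transformation takes $\A+B_s+B_{s+\ell n}$ to a field \eqref{NF} in which $B_{s+\ell n}$ is absent.
\item[(b)] The one-parameter family $v=\A+(y^s+\mu)E$ has two normal forms \eqref{NF} whose coefficients $\omega_{\ell n}(\mu)$ differ in their linear terms.
\end{itemize}
\end{thm}

\begin{proof}
(a) The given field has the form \eqref{NF} with $b_{s+\ell n}=1$. Apply Theorem \ref{main}(ii) and Remark \ref{scal}(b).

(b) By \eqref{sim}, $(y^sE)(H)=2nHy^s\sim B_s(H)$. So the reduction in Theorem \ref{orb} produces a nonzero multiple of $B_s$ as its first term, and the indices of $v$ are $(r,s)$. The proofs of Theorems \ref{orb} and \ref{main} give a unipotent $\Theta$ such that $\Theta v$ has the form \eqref{NF}.

Take $Z:=(-rH^\ell,H^\ell E)$. Since $r+2n\ell=2s$,
\[
Zv=H^\ell\big([E,v]-rv\big)-v(H^\ell)E
=H^\ell\big(2sy^s-(r+2n\ell)(y^s+\mu)\big)E=-2s\mu H^\ell E.
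\]
This field has grade $m:=M+2n\ell$. The operator $\Theta$ is linear and preserves leading parts, so Lemma \ref{exp} gives
\[
\Theta e^Zv=\Theta v-2s\mu H^\ell E+(\hbox{terms of grade}>m).
\]
Normalize this field as in Theorem \ref{main}(i), starting at grade $m$. By \eqref{sim},
\[
(\mu H^\ell E)(H)=2n\mu H^{\ell+1}\sim\mu B_{\ell n}(H).
\]
Hence the resulting normal form of $v$ differs from $\Theta v$, in grade $m$, by a nonzero multiple of $\mu B_{\ell n}$.
\end{proof}

\section{Conclusion}

The parametric normal form of the generalized cusp follows from the decomposition \eqref{sum} and the identity \eqref{key}. They prove the theorem of Gazor and Sadri, with uniqueness to all orders, whenever $2(r+2)$ does not divide $2s-r$. In the remaining cases one more term is needed, and uniqueness of the unfolding coefficients can fail. The pairs $(1,1)$ and $(2,2)$, on which the controller designs of \cite{GS} are based, are nonresonant and are not affected by this correction.

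\end{document}
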